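\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\newcommand{\ot}{\otimes}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ext}{\,|\,}

\begin{document}

\title[Depth two and semiprime intermediate rings]{Depth two and a Galois correspondence for semiprime intermediate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A \ext C$ be any depth two extension of a semisimple ring. We prove that its semiprime intermediate rings are in Galois correspondence with the saturated left coideal subrings of the bialgebroid $\End {}_CA_C$ that have no nonzero nilpotent costable ideal. This removes the augmentation, faithful flatness and depth three hypotheses from a theorem of Kadison for a division ring $C$. The result extends to finite products of simple rings $C$ when $A$ is finite projective on both sides and of finite length as a bimodule, which covers simple noetherian rings and finite index subfactors. If the centralizer $A^C$ is a division ring, all intermediate rings correspond to all left coideal subrings. An example shows that in general an intermediate field need not be depth three, and that saturation cannot be omitted.
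\end{abstract}
\maketitle

\section{Introduction}

A depth two (D2) ring extension $A \ext C$ carries an action of the left bialgebroid $S = \End {}_CA_C$ over the centralizer $V = A^C$ \cite{KS}. The Galois correspondence problem is to read off the intermediate rings $C \subseteq B \subseteq A$ from $S$. Kadison \cite[Theorem 6.3]{K} solves it under three hypotheses: $C$ is a division ring, $A$ is augmented (it has a homomorphism to a division ring), and $A_V$ is faithfully flat. His correspondence $B \mapsto \End {}_CA_B$ is defined on the intermediate division rings for which the tower $A \ext B \ext C$ is left depth three (D3). Its image consists of the \emph{Galois} left coideal subrings, those that are finite projective over $V$ and stabilize no proper nonzero left ideal of $A$. At the end of \cite{K} he suggests that a version for simple algebras should give an algebraic form of the Galois theory of subfactors in \cite{NV}.

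Our main Theorem~\ref{th-main} applies to every D2 extension of a semisimple ring, with no further hypothesis. It matches \emph{all} semiprime intermediate rings with the left coideal subrings that are saturated and $S$-semiprime, in the sense of section~4. The conditions in \cite{K} then play the following roles.
\begin{itemize}
\item The augmentation is not needed, and $A_V$ is always projective.
\item The left D3 rings are those whose coideal subring is projective over $V$. So the statement of \cite[Theorem 6.3]{K} holds for every D2 extension of a division ring.
\item If $A_V$ is faithfully flat, the depth three, projectivity and saturation conditions are all automatic.
\item Without faithful flatness none of these three is automatic, even when $B$ and $C$ are fields.
\end{itemize}
The theorem also holds when $C$ is a finite product of simple rings, not necessarily artinian, provided that $A$ is finite projective over $C$ on each side and has finite length as a $C$-bimodule. We verify the length condition for noetherian $C$ and for subfactors. We do not know whether it can be dropped in general.

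Several earlier results are close to ours. Sweedler \cite{Sw}, and Cuadra and G\'omez-Torrecillas \cite{CG}, describe division subrings and simple artinian subrings by means of quotient corings. For artinian $C$ the passage from $B$ to $\End A_B$ is classical, and the new point is the descent from $\End A_B$ to $S$. Masuoka and Yanai \cite{MY} treat X-outer actions on prime algebras; their rings are more general, but the symmetry is a pointed Hopf algebra. Nikshych and Vainerman \cite{NV} treat von Neumann subalgebras and coideal $*$-subalgebras.

Our main tool, Theorem~\ref{th-proj}, is an analogue for bimodules of Skryabin's projectivity theorem \cite{Sk}, and of the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} that an algebra without nilpotent ideals in a finite tensor category is exact. The idea of forcing a splitting by a Perron--Frobenius eigenvector comes from \cite{KMMZ, CSZ}. We cannot quote those results, since our category of bimodules is not known beforehand to be rigid or to have enough projectives. A direct growth estimate is used in their place.

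Section~2 introduces the class of extensions. In section~3 we prove the splitting and projectivity theorems. In section~4 we compare coideal subrings of $S$ with subrings of $\End A_C$. The Galois correspondence is proved in section~5, and section~6 contains the examples.

\section{Definition and first properties of extensions of finite type}

Rings have an identity element, which subrings share. Semisimple means semisimple artinian, but simple rings need not be artinian. An unadorned $\ot$ is over $C$, and an unqualified bimodule is a $C$-$C$-bimodule. For a bimodule $M$ let $M^C$ be the set of its elements that commute with $C$. We write $\add M$ for the class of direct summands of the finite powers $M^n$. Left and right multiplications are denoted by $\lambda$ and $\rho$.

Following \cite{K}, a tower $A \ext B \ext C$ is \emph{right D3} if $A \ot_B A \in \add {}_AA_C$, and \emph{left D3} if $A \ot_B A \in \add {}_CA_A$. The extension $A \ext C$ is \emph{D2} if both conditions hold for $B = C$. We put
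$$ V = A^C, \qquad E = \End A_C, \qquad S = \End {}_CA_C .$$
The ring $E$ is an $A$-$C$-bimodule by $a \cdot f \cdot c = \lambda_a f \lambda_c$, and $S = E^C$.

We use two facts from \cite[Theorems 2.6 and 2.8]{K}. First, a D2 extension has quasibases $\gamma_i \in S$ and $u_i = u_i^1 \ot u_i^2 \in (A \ot A)^C$ (summation suppressed) with
\begin{equation}\label{eq: qb}
1 \ot x = \textstyle\sum_i \gamma_i(x) u_i^1 \ot u_i^2 \qquad (x \in A).
\end{equation}
Second, if $A_B$ is finite projective, then
\begin{equation}\label{eq: char}
A \ext B \ext C \mbox{ is left D3} \iff \End A_B \in \add {}_AA_C .
\end{equation}

\begin{definition}
An extension $A \supseteq C$ is of \emph{finite type} if $C$ is a finite product of simple rings, the modules $A_C$ and ${}_CA$ are finite projective, and the bimodule ${}_CA_C$ has finite length.
\end{definition}

\begin{prop}\label{prop-cases}
A D2 extension $A \supseteq C$ is of finite type in each of the following cases.
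\begin{enumerate}
\item $C$ is semisimple.
\item $C$ is a finite product of simple noetherian rings, and $A_C$ and ${}_CA$ are finite projective.
\item $C \subseteq A$ is a finite index inclusion of type $II_1$ factors.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose a retraction $\pi: A_C \to C_C$. Applying $\pi \ot \mathrm{id}$ to eq.~(\ref{eq: qb}) gives $x = \sum_i \pi(\gamma_i(x)u_i^1)u_i^2$. So ${}_CA$ is finitely generated, and by symmetry so is $A_C$.

(2) Let $Q$ be the Goldie quotient ring of $C$, and let $M$ be a subquotient of ${}_CA_C$ with $M \ot Q = 0$. One regular element of $C$ kills, on the right, a finite set of generators of ${}_CM$, and hence kills $M$. An ideal of $C$ containing a regular element is $C$, so $M = 0$. Since $Q$ is flat over $C$, the length of ${}_CA_C$ is at most that of $(A \ot Q)_Q$.

(3) A $II_1$ factor is a simple ring, and a Pimsner--Popa basis makes $A$ finite projective on both sides. The ring $E$ is the basic construction, with Jones projection $e$, and $S = C' \cap E$ is a finite dimensional $C^*$-algebra. It suffices to show that $p(A)$ is a simple bimodule for each minimal projection $p$ of $S$.

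Let $K \subseteq p(A)$ be a sub-bimodule and $0 \neq x \in K$. The right ideal $I = \{ f \in E : f(A) \subseteq K\}$ satisfies $CI \subseteq I$ and contains the nonzero positive element $h = xex^* \in pEp$. By Popa's relative Dixmier property for finite index inclusions \cite{Po}, the norm closed convex hull of the elements $uhu^*$, with $u \in C$ unitary, meets $C' \cap E$. A point of the intersection lies in $pSp = \mathbb{C}p$ and has the same trace as $h$, so it is a positive multiple of $p$. Hence $I$ contains an invertible element of $pEp$. Thus $p \in I$ and $K = p(A)$.
\end{proof}

From here to the end of section~4, $A \ext C$ is a D2 extension of finite type. This hypothesis is preserved on passing to opposite rings. Let $e_1, \ldots, e_r$ be the identities of the simple factors of $C$, and let $Z$ be the center of $C$. Note that a faithful projective module over a finite product of simple rings is a generator, as its trace ideal is the whole ring.

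Write $X = {}_CA_C$. For a bimodule $Y$ put $Y^* = \Hom(Y_C,C_C)$ and ${}^*Y = \Hom({}_CY,{}_CC)$. Since $E \cong X \ot X^*$, the D2 condition and (\ref{eq: char}) give
\begin{equation}\label{eq: add}
X \ot X \in \add X, \qquad X \ot X^* \in \add X .
\end{equation}
Let $\D$ be the category of bimodules isomorphic to a subquotient of some $X^n$. Its objects have finite length. The functors $X \ot -$ and $- \ot X^*$ are exact, and they preserve $\D$ by (\ref{eq: add}).

For $T \in \D$, the $Z$-module $T^C$ has length at most that of $T$. Indeed $(-)^C$ is left exact, and a simple bimodule $T$ with $T^C \neq 0$ is isomorphic to some $Ce_i$. Hence
\begin{equation}\label{eq: hom}
\Hom({}_CX_C, {}_CT_C) \cong (T \ot X^*)^C \mbox{ has finite length over } Z,
\end{equation}
where $Z$ acts by left multiplication on $T$. In particular $V$ and $S$ have finite length over $Z$.

\begin{lemma}\label{lem-embed}
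Let $R$ be a ring and $L$ a $C$-$R$-bimodule. Then $L$ embeds in $X \ot L$. If $Y \in \add X$ is faithful as a left module, $L$ also embeds in a finite power of $Y \ot X \ot L$.
\end{lemma}
\begin{proof}
Let $T$ be a bimodule with $T_C$ projective, and let $y \in T^C$ satisfy $ye_i \neq 0$ for all $i$. The set $\{ f(y) : f \in T^* \}$ is a two-sided ideal which meets each $Ce_i$ nontrivially, so it equals $C$. Therefore the bimodule map $C \to T$, $c \mapsto yc$, splits as a map of right modules, and $L$ embeds in $T \ot L$.

Apply this to $1 \in X$, and to the identity of $\End Y_C \cong Y \ot Y^* \in \add X$. Since $Y \ot -$ is exact, we obtain
$$ L \hookrightarrow Y \ot Y^* \ot L \hookrightarrow Y \ot (X \ot Y^*) \ot L ,$$
and $X \ot Y^* \in \add X$.
\end{proof}

In particular $X^*$ embeds in $X \ot X^*$, so $X^* \in \D$. By symmetry ${}^*X \in \D$.

\begin{lemma}\label{lem-conn}
The relation $e_iAe_j \neq 0$ is an equivalence relation on $\{1, \ldots, r\}$. If it has only one class and $0 \neq U \in \add X$, then $X \ot U$ is left faithful and $U \ot X$ is right faithful.
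\end{lemma}
\begin{proof}
If $Y \in \add X$ and $Ye_j \neq 0$, then $Ye_j$ is a generator over $Ce_j$. So $Y \ot Y' \neq 0$ whenever $e_jY' \neq 0$. This gives the last assertion and, with $X \ot X \in \add X$, transitivity. Reflexivity is clear. If $e_iXe_j \neq 0$, then $e_jX^*e_i \neq 0$, and $X^* \in \D$ forces $e_jXe_i \neq 0$.
\end{proof}

\section{A splitting theorem for bimodules}

By a \emph{$\D$-ring} we mean a ring homomorphism $C \to R$ such that ${}_CR_C \in \D$. Let $\D_R$ be the category of $C$-$R$-bimodules whose underlying $C$-bimodule is in $\D$, and define ${}_R\D$ similarly using $R$-$C$-bimodules. These are abelian categories whose objects have finite length, and $X \ot -$ is an exact endofunctor of $\D_R$.

\begin{prop}\label{prop-split}
There is a bimodule $P \in \add X$, which is a generator as a left and as a right $C$-module, with the following property. Let $R$ be a $\D$-ring and $L$ a semisimple object of $\D_R$ such that $X \ot L$ is, as a $C$-bimodule, a quotient of some $X^n$. If $K$ is a subquotient of a finite power of $X \ot L$ and $K'$ is a subobject of $K$, then $P \ot K' \to P \ot K$ splits in $\D_R$. Moreover $K'_R$ is a direct summand of $K_R$.
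\end{prop}
\begin{proof}
The last assertion follows from the preceding one. Indeed, $C_C$ is a summand of some $P_C^k$, so that $K' \to K$ is a summand of $P^k \ot K' \to P^k \ot K$ as a map of right $R$-modules.

The sum of the $e_i$ in one class of Lemma~\ref{lem-conn} commutes with all elements of all objects of $\D$. These sums therefore decompose $C$, $A$, $R$ and $\D_R$ into finite products, compatibly with $\ot$. We may treat the factors separately and add the resulting bimodules $P$. So assume that there is only one class.

\emph{Step 1: the choice of $P$.} By the Krull--Schmidt theorem, $\add X$ has finitely many indecomposables $U_1, \ldots, U_s$ up to isomorphism. Write $U_j \ot X \cong \bigoplus_i U_i^{m_{ij}}$. Let $\theta$ be the spectral radius of the nonnegative matrix $(m_{ij})$. By the Perron--Frobenius theorem there are real numbers $p_j \geq 0$, not all zero, with $\sum_j m_{ij}p_j = \theta p_i$. If $\nu_n \geq 1$ is the number of indecomposable summands of $X^{\ot n}$, counted with multiplicity, then
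\begin{equation}\label{eq: growth}
\limsup\nolimits_n \nu_n^{1/n} \leq \theta .
\end{equation}
Put $P_0 = \bigoplus_{p_j > 0} U_j$. The eigenvector equation shows that $P_0 \ot X \in \add P_0$. Let $P = X \ot P_0 \ot X$. It is a generator on both sides by Lemma~\ref{lem-conn}, and any monomorphism split by $P_0 \ot -$ is split by $P \ot -$.

\emph{Step 2: two counting functions.} Let $M$ be a finite power of $X \ot L$, let $K \subseteq M$ be a subobject, and put $N = P_0 \ot (M/K)$. Then $N$ is a quotient of an object of $\add(X \ot L)$, and so of a power of $X$ as a $C$-bimodule. By (\ref{eq: hom}), the length $h(T)$ of the $Z$-module $\Hom_{\D_R}(N,T)$ is finite for each $T \in \D_R$. Define
$$ \phi(T) = \textstyle\sum_j p_j \, h(U_j \ot T) .$$
This function is additive on direct sums and subadditive on short exact sequences. It satisfies
$$ \phi(X \ot T) = \textstyle\sum_{i,j} p_j m_{ij} \, h(U_i \ot T) = \theta \phi(T). $$
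Let $t(T)$ be the sum of the values of $\phi$ on the composition factors of $T$. Then $t$ is additive on exact sequences and $\phi \leq t$. The function
$$ \delta(T) = t(X \ot T) - \theta\, t(T) $$
is additive on exact sequences as well. It is nonnegative, because for simple $T$ we have $t(X \ot T) \geq \phi(X \ot T) = \theta\, t(T)$.

\emph{Step 3: $\delta$ vanishes.} Suppose that $\delta(L_0) > 0$ for a simple object $L_0$. Put $T_n = X^{\ot n} \ot L_0$. Then $T_{n+2}$ is a direct sum of $\nu_n$ objects of the form $X \ot U_j \ot X \ot L_0$. Each of these has $L_0$ as a composition factor, by Lemmas~\ref{lem-embed} and~\ref{lem-conn} with $Y = X \ot U_j$. Choose $c > 0$ bounding $t$ on these $s$ objects. For $n \geq 1$ we obtain
$$ t(T_{n+2}) \leq c\,\nu_n, \qquad \delta(T_{n+2}) \geq \delta(L_0)\,\nu_n > 0. $$
It follows that $t(T_{n+3}) > 0$ and
$$ t(T_{n+3}) = \theta\, t(T_{n+2}) + \delta(T_{n+2}) \geq \bigl(\theta + \delta(L_0)/c\bigr)\, t(T_{n+2}). $$
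So $t(T_{n+2})$, and with it $\nu_n$, grows at an exponential rate greater than $\theta$. This contradicts (\ref{eq: growth}).

\emph{Step 4: the splitting.} Since $L$ is semisimple, Step~3 gives
$$t(X \ot L) = \theta\, t(L) = \theta\phi(L) = \phi(X \ot L).$$
Hence $t(M) = \phi(M)$, and equality holds throughout
$$ \phi(M) \leq \phi(K) + \phi(M/K) \leq t(K) + t(M/K) = t(M). $$
Thus $h(U_j \ot M) = h(U_j \ot K) + h(U_j \ot (M/K))$ whenever $p_j > 0$. This says that $\Hom(N, P_0 \ot M) \to \Hom(N,N)$ is onto. Lifting the identity of $N$ shows that $P_0 \ot K$ is a summand of $P_0 \ot M$.

Finally let $K_0 \subseteq K_1 \subseteq K_2 \subseteq M$. Then $P_0 \ot K_1$ is a summand of $P_0 \ot M$, hence of $P_0 \ot K_2$. Dividing by $P_0 \ot K_0$ gives the splitting for $K_1/K_0 \subseteq K_2/K_0$.
\end{proof}

\begin{theorem}\label{th-proj}
Let $A \ext C$ be a D2 extension of finite type.
\begin{enumerate}
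\item Every object of $\D$ is finite projective on both sides and is a quotient of some $X^n$. The category $\D$ is closed under $\ot$ and under both duals.
\item A semiprime $\D$-ring $R$ is a finite product of simple rings, and every object of $\D_R$ or of ${}_R\D$ is finite projective over $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply Proposition~\ref{prop-split} with $R = L = C$. It shows that each $M \in \D$ is isomorphic to a summand of some $X^n$ as a right module, and that $P \ot M \in \add(P \ot X) \subseteq \add X$. By symmetry ${}_CM$ is finite projective as well. So $\ot$ and both duals are exact on $\D$. They preserve $\D$ because $X \ot X$, $X^*$ and ${}^*X$ lie in $\D$. Since ${}_CP$ is a generator, the evaluation map $P \ot {}^*P \to C$ is onto. Hence $M$ is a quotient of $P \ot ({}^*P \ot M)$, which lies in $\add X$.

(2) Let $L$ be the direct sum of the composition factors of $R$ in $\D_R$. The annihilator of $L_R$ is a nilpotent ideal, so it is zero. Therefore $r \mapsto \rho_r$ is a monomorphism in $\D_R$,
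$$ R \hookrightarrow \Hom({}_CL,{}_CL) \cong {}^*L \ot L .$$
Any $M \in \D_R$ is a quotient of $M \ot R$, which embeds in $(M \ot {}^*L) \ot L$. By (1), the latter is a quotient of a power of $X \ot L$, and $L$ satisfies the hypothesis of Proposition~\ref{prop-split}. Thus every monomorphism of $\D_R$ splits as a map of right $R$-modules. In particular $M_R$ is a summand of the finite projective module $(M \ot R)_R$. The statement for ${}_R\D$ is symmetric.

An ideal $I$ of $R$ is a subobject in $\D_R$, so $I = eR$ for an idempotent $e$. Then $(1-e)Re = 0$, and $eR(1-e)$ is an ideal of square zero. Hence $e$ is central. So every ideal of $R$ is a direct factor, and by finite length $R$ is a finite product of simple rings.
\end{proof}

\section{Coideal subrings and smash products}

The next proposition takes the place of the faithful flatness hypothesis. Its second half is the usual argument that a generator is flat over its endomorphism ring.

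\begin{prop}\label{prop-gen}
Let $M \in {}_A\D$. Then $M = AM^C$, and the map $A \ot_V N \to M$ is injective for every left $V$-submodule $N \subseteq M^C$. The module $A_V$ is projective.
\end{prop}
\begin{proof}
By Theorem~\ref{th-proj} there is an epimorphism $X^n \to M$. It extends to an epimorphism of $A$-$C$-bimodules $(A \ot A)^n \to M$. By the right D2 condition $M$ is a quotient of a power of ${}_AA_C$, which says that $M = AM^C$.

Suppose that $\sum_{i=1}^n a_i y_i = 0$ with $y_i \in N$. The kernel $K$ of the map $A^n \to M$, $(x_i) \mapsto \sum_i x_iy_i$, lies in ${}_A\D$, so $K = AK^C$. Hence $a_i = \sum_k b_kv_{ki}$, where $b_k \in A$, $v_{ki} \in V$ and $\sum_i v_{ki}y_i = 0$. It follows that $\sum_i a_i \ot_V y_i = 0$.

Taking $M = A$ and letting $N$ run over the left ideals of $V$, we see that $A_V$ is flat. The ring $V$ has finite length over its central subring $Z$, so it is artinian, and its flat modules are projective.
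\end{proof}

Let $\tau \subseteq V$ be the trace ideal of $A_V$, that is, the sum of the images of all maps $A_V \to V_V$. Projectivity gives $A\tau = A$. For a left $V$-module $N$, the subgroup $\tau N$ is a sum of images of maps defined on $A \ot_V N$. Consequently
\begin{equation}\label{eq: tau}
A \ot_V N = 0 \iff \tau N = 0 .
\end{equation}
In particular $A_V$ is faithfully flat if and only if $\tau = V$.

We regard $S$ as a left $V$-module by $v\alpha = \lambda_v\alpha$. Under the isomorphism $S \ot_V S \cong \Hom({}_CA \ot A_C, {}_CA_C)$ of \cite{KS}, the coproduct of $\alpha \in S$ is the map $x \ot y \mapsto \alpha(xy)$. So the coideal condition may be written as follows.

\begin{definition}
A $V$-submodule $I \subseteq S$ is \emph{costable} if for each $\alpha \in I$ there are finitely many $\alpha_k \in S$ and $\alpha_k' \in I$ such that
\begin{equation}\label{eq: coid}
\alpha(xy) = \textstyle\sum_k \alpha_k(x)\alpha_k'(y) \qquad (x,y \in A).
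\end{equation}
A \emph{left coideal subring} is a costable subring $J \subseteq S$ containing $\lambda(V)$. It is \emph{$S$-semiprime} if it has no nonzero nilpotent costable ideal. It is \emph{saturated} if it contains every $\alpha \in S$ with $\tau\alpha \subseteq J$. Its ring of invariants is
$$ A^J = \{ x \in A : \alpha(x) = \alpha(1)x \mbox{ for all } \alpha \in J \}. $$
\end{definition}

For $I \subseteq S$ let $AI \subseteq E$ be the additive span of the maps $\lambda_a\alpha$ with $a \in A$ and $\alpha \in I$. Eq.~(\ref{eq: coid}) shows that $I\lambda(A) \subseteq AI$ for costable $I$. So $AJ$ is a subring of $E$ for each left coideal subring $J$. By Proposition~\ref{prop-gen}, $AJ \cong A \ot_V J$; it is the smash product $A \rtimes J$.

If $x \in A^J$ and $\alpha \in J$, then $\alpha(yx) = \sum_k \alpha_k(y)\alpha_k'(1)x = \alpha(y)x$. Conversely, an endomorphism of ${}_{AJ}A$ is left $A$-linear, so it is some $\rho_x$, and evaluation at $1$ gives $x \in A^J$. Hence
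\begin{equation}\label{eq: inv}
\End {}_{AJ}A = \rho(A^J).
\end{equation}

\begin{theorem}\label{th-smash}
The maps $R \mapsto R \cap S$ and $J \mapsto AJ$ are inverse bijections between the rings $\lambda(A) \subseteq R \subseteq E$ and the saturated left coideal subrings of $S$. If $R$ corresponds to $J$, then
\begin{enumerate}
\item $R$ is semiprime if and only if $J$ is $S$-semiprime;
\item $R \in \add {}_AA_C$ if and only if ${}_VJ$ is projective.
\end{enumerate}
A left coideal subring which is projective over $V$ is saturated.
\end{theorem}
\begin{proof}
Let $I$ be an ideal of a ring $R$ as in the statement; we allow $I = R$. Then $I \in {}_A\D$ and $I^C = I \cap S$, so $I = A(I \cap S)$ by Proposition~\ref{prop-gen}. For $\alpha \in I \cap S$, eq.~(\ref{eq: qb}) gives
\begin{equation}\label{eq: cop}
\alpha(xy) = \textstyle\sum_i \gamma_i(x)\, u_i^1\alpha(u_i^2y).
\end{equation}
The maps $u_i^1\alpha(u_i^2-)$ lie in $I \cap S$, so $I \cap S$ is costable. In particular $R \cap S$ is a left coideal subring, and $R = A(R \cap S)$.

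Now let $J$ be any left coideal subring, let $\alpha \in S$, and put $J' = J + V\alpha$. Proposition~\ref{prop-gen} gives $AJ'/AJ \cong A \ot_V (J'/J)$. By (\ref{eq: tau}), $\alpha \in AJ$ if and only if $\tau\alpha \subseteq J$. So $J$ is saturated exactly when $J = AJ \cap S$. This establishes the bijection.

(1) If $I \neq 0$ is a nilpotent ideal of $R$, then $I \cap S$ is a nonzero nilpotent costable ideal of $J$, by the first paragraph. If $I$ is a costable ideal of $J$, then $I\lambda(A) \subseteq AI$ shows that $AI$ is an ideal of $R$ with $(AI)^n \subseteq AI^n$.

(2) If $R \in \add {}_AA_C$, then $J = R^C \in \add {}_VV$. Conversely, let $J$ be any left coideal subring with ${}_VJ$ projective. It is finitely generated, since $S$ has finite length over $Z$. So $AJ \cong A \ot_V J \in \add {}_AA_C$. The natural map $N \to (A \ot_V N)^C$ is bijective for $N = V$, hence for $N = J$. Thus $AJ \cap S = J$, which also proves the last assertion.
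\end{proof}

\section{The Galois correspondence}

\begin{theorem}\label{th-main}
Let $A \ext C$ be a D2 extension of finite type; for instance, any D2 extension of a semisimple ring. Then
$$ B \longmapsto \End {}_CA_B, \qquad J \longmapsto A^J $$
are inverse order-reversing bijections between the semiprime intermediate rings of $A \ext C$ and the saturated $S$-semiprime left coideal subrings of $S$. If $B$ corresponds to $J$, the following hold.
\begin{enumerate}
\item $B$ is a finite product of simple rings, $A_B$ and ${}_BA$ are finite projective, and $\End A_B \cong A \rtimes J$.
\item The lattice of left ideals of $B$ is isomorphic to the lattice of $J$-stable left ideals of $A$.
\item The tower $A \ext B \ext C$ is left D3 if and only if ${}_VJ$ is projective.
\end{enumerate}
If $A_V$ is faithfully flat, then every left coideal subring is saturated, and every semiprime intermediate ring is both left and right D3.
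\end{theorem}
\begin{proof}
A semiprime intermediate ring $B$ is a $\D$-ring. By Theorem~\ref{th-proj} it is a finite product of simple rings, and $A$ is finite projective over it on both sides. Being faithful, $A_B$ is a progenerator. By Morita theory, $R = \End A_B$ is semiprime and $\End {}_RA = \rho(B)$. Also $\lambda(A) \subseteq R \subseteq E$.

Conversely, let $\lambda(A) \subseteq R \subseteq E$ be a semiprime ring. It is a $\D$-ring via $\lambda$, and $A \in {}_R\D$ is faithful over $R$. By Theorem~\ref{th-proj}, ${}_RA$ is a progenerator. Since $\lambda(A) \subseteq R \subseteq E$, we have $\End {}_RA = \rho(B)$ for an intermediate ring $B$. By Morita theory, $B$ is semiprime and $R = \End A_B$.

Thus $B \mapsto \End A_B$ is a bijection between the semiprime intermediate rings of $A \ext C$ and those of $E \ext \lambda(A)$. We compose it with the bijection of Theorem~\ref{th-smash}. Since $\End A_B \cap S = \End {}_CA_B$, and by eq.~(\ref{eq: inv}), the composite and its inverse are the stated maps. We have also proved (1).

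The $J$-stable left ideals of $A$ are the submodules of ${}_RA$, which is the image of ${}_BB$ under the Morita equivalence $A \ot_B -$. This gives (2). Statement (3) follows from (\ref{eq: char}) and Theorem~\ref{th-smash}.

Suppose that $A_V$ is faithfully flat. Then $\tau = V$, so saturation is automatic. By Proposition~\ref{prop-gen}, $A \ot_V M^C \cong M$ naturally in $M \in {}_A\D$. Hence $M \mapsto M^C$ is exact on ${}_A\D$. Let $B$ be a semiprime intermediate ring. Since $\End A_B \cong A \ot_B \Hom(A_B,B_B)$, adjunction gives natural isomorphisms
\begin{align*}
\Hom_{{}_A\D}(\End A_B, M) &\cong (A \ot_B M)^C, \\
\Hom_{{}_A\D}(A \ot_B A, M) &\cong \Hom({}_BA,{}_BM)^C .
\end{align*}
Here $A \ot_B M$ is a quotient of $X \ot M$, and $\Hom({}_BA,{}_BM)$ is a sub-bimodule of ${}^*X \ot M$. Both lie in ${}_A\D$, and both are exact in $M$ by (1). So $\End A_B$ and $A \ot_B A$ are projective objects of ${}_A\D$. Each is a quotient of a power of $A$ by Proposition~\ref{prop-gen}, and therefore lies in $\add {}_AA_C$. These are the left and right D3 conditions.
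\end{proof}

Part (2) of the next corollary is \cite[Theorem 6.3]{K} without its hypotheses of augmentation and faithful flatness.

\begin{cor}
Let $A$ be any D2 extension of a division ring $C$.
\begin{enumerate}
\item The intermediate division rings are in Galois correspondence with the saturated left coideal subrings that stabilize no proper nonzero left ideal of $A$.
\item The left D3 intermediate division rings are in Galois correspondence with the Galois left coideal subrings.
\end{enumerate}
\end{cor}
\begin{proof}
If $J$ stabilizes no proper nonzero left ideal, then $AJ$ is a primitive ring, and hence semiprime. By Theorem~\ref{th-smash}, such a $J$ is $S$-semiprime if it is saturated, and it is saturated if it is projective. Now apply Theorem~\ref{th-main}(2) and (3).
\end{proof}

For irreducible extensions, no condition remains on either side of the correspondence.

\begin{cor}
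Let $A \ext C$ be a D2 extension of finite type whose centralizer $V$ is a division ring. Then the lattice of all intermediate rings is anti-isomorphic to the lattice of all left coideal subrings of $S$. Every intermediate ring is simple, and is left and right D3.
\end{cor}
\begin{proof}
By Proposition~\ref{prop-gen}, a nonzero $A$-$C$-sub-bimodule of $A$ contains a nonzero element of $V$, so it equals $A$. Thus $AI = A$ for each nonzero ideal $I$ of an intermediate ring $B$. Likewise $I(A) = A$ for each nonzero ideal $I$ of a ring $\lambda(A) \subseteq R \subseteq E$. So all these rings $B$ and $R$ are prime. Since $A_V$ is faithfully flat, Theorems~\ref{th-smash} and~\ref{th-main} apply to all of them.
\end{proof}

A Frobenius extension $M \ext C$ of finite depth has a term $A$ in its Jones tower such that $A \ext C$ is a D2 Frobenius extension \cite[section 8]{K}. Proposition~\ref{prop-cases} and Theorem~\ref{th-main} therefore give the following algebraic counterpart of the correspondence in \cite{NV}.

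\begin{cor}
Let $M \supseteq C$ be a Frobenius extension of finite depth with $M$ semiprime, and let $A$ be as above. Suppose that $C$ is a finite product of simple noetherian rings, or that $C \subseteq M$ is a finite index inclusion of $II_1$ factors. Then the semiprime rings between $C$ and $M$ are in Galois correspondence with the saturated $S$-semiprime left coideal subrings of $S = \End {}_CA_C$ that contain $\End {}_CA_M$. \qed
\end{cor}

\section{Examples from inseparable field extensions}

Two restrictions in Theorem~\ref{th-main} are easily seen to be needed. For a field $k$, the upper triangular subalgebra of $A = M_2(k)$ over $C = k$ has the same coideal subring as $A$, so semiprimeness cannot be omitted. The same happens for $\mathbb{Z} \subseteq \mathbb{Z}[2i] \subseteq \mathbb{Z}[i]$, so $C$ cannot be an arbitrary prime ring.

We now show that, without faithful flatness, neither depth three nor saturation is automatic. The device of adding a trivial summand to a free one is familiar from Hopf--Galois extensions that are not faithfully flat; cf.\ \cite{KT}.

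\begin{example}\label{ex-1}
\emph{An intermediate field that is not left D3.} Let $k$ be a field of characteristic $p > 0$, let $B = k(x,y)$, and let $g$ be the $k$-automorphism interchanging $x$ and $y$. Put
$$ F = k(x^p,y^p), \qquad F_0 = F^g, \qquad C = F(x), \qquad C' = g(C) = F(y). $$
Consider the $B$-bimodule $Y = B \ot_{C'} B$, and let $Y_g$ be $Y$ with its right action twisted by $g$. Set
$$ W = B \oplus Y \oplus Y_g, \qquad A = \End W_B \cong M_{2p+1}(B). $$
The left action on $W$ gives a tower $C \subseteq B \subseteq A$, with $F_0$ central in $A$.

Since $B \cong C \ot_F C'$, we have $Y \cong C \ot_F B$ as $C$-$B$-bimodules. This is a local ring, so $Y$ and $Y_g$ are indecomposable $C$-$B$-bimodules of dimension $p$ over $B$. Also $F \ot_{F_0} B \cong B \oplus B_g$ as $F$-$B$-bimodules. Writing ${}^\vee$ for the dual of a right $B$-space, we obtain
\begin{equation}\label{eq: W}
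{}_CW_B \cong B \oplus (C \ot_{F_0} B), \qquad {}_BW^\vee_C \cong B \oplus (B \ot_{F_0} C).
\end{equation}

Apply the Morita equivalence $- \ot_A W$, and note that $A \cong W \ot_B W^\vee$. The left D2 condition for $A \ext C$ becomes
$$ W \ot_B W^\vee \ot_C W \in \add {}_CW_B . $$
Expand the left side into eight summands by (\ref{eq: W}). One is $B \ot_C B \cong B^p$. Each of the others has the form $M \ot_{F_0} M'$, with $M$ a left $C$-space and $M'$ a right $B$-space, and so is a finite power of $C \ot_{F_0} B$. Thus $A \ext C$ is left D2. The same expansion of $W^\vee \ot_C W \ot_B W^\vee$ shows that it is right D2.

The left D3 condition for $B$ becomes $W \ot_B W^\vee \ot_B W \in \add {}_CW_B$. The left side has the summand $(Y_g)^\vee$. Since $C'$ is central on $Y$, we have $cf = fg(c)$ for all $c \in C$ and $f \in (Y_g)^\vee$. So as a $C$-$B$-bimodule, $(Y_g)^\vee$ is a power of the one-dimensional bimodule ${}_gB$. This is not isomorphic to $B$, as $g(x) \neq x$, nor to $Y$ or $Y_g$. By the Krull--Schmidt theorem, $A \ext B \ext C$ is not left D3.

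Hence the field $B$ corresponds to a saturated left coideal subring that is not projective, and $A_V$ is not faithfully flat.
\end{example}

\begin{example}
\emph{A left coideal subring that is not saturated.} We keep the extension $A \ext C$ of Example~\ref{ex-1}, and view the objects of $\D$ as modules over $\Omega = C \ot_{F_0} C$. By (\ref{eq: W}), $X \cong B \oplus G$, where $B \cong C^p$ and $G \neq 0$ is free over $\Omega$. The tensor product of $X$ with a free $\Omega$-module, on either side, is free.

Let $I$ be the ideal of $S$ consisting of the maps that factor through a finite free $\Omega$-module, and put $J = \lambda(V) + I$. For $\alpha \in I$, each map $u_i^1\alpha(u_i^2-)$ factors through $X \ot \alpha$, and so lies in $I$. By eq.~(\ref{eq: cop}), $J$ is a left coideal subring.

Choose an epimorphism $T = A \ot \Omega^n \to E$ in ${}_A\D$. If $w \in T^C$ has image $\alpha \in S$, then $\alpha$ is the composite
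$$ X \xrightarrow{\,w \ot -\,} T \ot X \longrightarrow E \ot X \longrightarrow X, $$
so $\alpha \in I$. Since $T = AT^C$, we get $AJ = E$. Thus $J$ stabilizes no proper nonzero left ideal of $A$, and $A^J = A^S = C$.

Nevertheless $J \neq S$. Indeed $V \cong B \oplus G^C$, and for $v \in G^C$ the map $\lambda_v$ factors through $G \ot X$. So $\dim_C J/I \leq p$. On the other hand, $C$ is inseparable over $F_0$, so it is not a projective $\Omega$-module, and every composite $C \to \Omega^n \to C$ is zero. The projection $S \to \End B_C$ onto a corner therefore kills $I$, whence $\dim_C S/I \geq p^2$.
\end{example}

One hypothesis of Theorem~\ref{th-main} is left undecided, and only for non-noetherian base rings.

\medskip
\noindent Question: if $C$ is a simple ring and $A \ext C$ is a D2 extension with $A_C$ and ${}_CA$ finite projective, must the bimodule ${}_CA_C$ have finite length?

\end{document}
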